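\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{definition}
\newtheorem{num}{\unskip}[section]
\newtheorem{defi}[num]{Definition}
\theoremstyle{plain}
\newtheorem{thm}[num]{Theorem}
\newtheorem{prop}[num]{Proposition}
\newtheorem{lem}[num]{Lemma}
\newtheorem{cor}[num]{Corollary}
\numberwithin{equation}{num}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\car}{char}
\DeclareMathOperator{\mult}{mult}

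\title{The motivic Serre invariant of a variety\\ in mixed and in large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bultot defined the motivic Serre invariant of a smooth variety over a complete discretely valued field $K$ as a limit over quasi-compact rigid subvarieties, assuming two forms of embedded resolution of singularities. We prove without these assumptions that the limit exists, is independent of all choices and is additive, for varieties of dimension $d$, whenever $K$ has characteristic zero, or $d\leq 3$, or $K$ has characteristic $p>(d+2)!$. In the same range we answer Serre's question on rational fixed points of $\ell$-groups acting on affine space, when the residue field is algebraically closed of characteristic different from $\ell$.
\end{abstract}

\section{Introduction}

Let $R$ be a complete discrete valuation ring, $K$ its fraction field and $k$ its residue field, which we assume perfect. Loeser and Sebag \cite{LS} attach to a smooth separated quasi-compact rigid $K$-variety the class, modulo $\LL-1$, of the special fibre of a weak N\'eron model. This \emph{motivic Serre invariant} vanishes in the absence of unramified points, so it can be used to prove that such points exist.

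A smooth algebraic $K$-variety $U$ usually has no weak N\'eron model. When $K$ has characteristic zero, Nicaise \cite[5.4]{Ni} nevertheless extended the invariant to all varieties by means of weak factorization. Hrushovski and Loeser \cite{HL} gave another construction in equal characteristic zero. Bultot \cite[Chapter~2]{Bu} proposed a direct definition. He exhausts $U^{\mathrm{rig}}$ by the complements $U_\gamma$ of shrinking tubes around the boundary of a compactification, and his main theorem says that $S(U_\gamma)$ is eventually constant, with a value that only depends on $U$. The theorem has two hypotheses: the existence of snc compactifications over $K$, and the existence of weak N\'eron models of snc pairs over $R$. They are verified in \cite{Bu} when $k$ has characteristic zero, and for surfaces.

Our goal is to remove both hypotheses. Theorem~\ref{main} does so for varieties of dimension at most $d$ under the condition
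\begin{equation}\tag{$*_d$}
\car K=0,\qquad\text{or}\qquad d\leq 3,\qquad\text{or}\qquad \car K>(d+2)!.
\end{equation}
This settles mixed characteristic completely, and it covers all but finitely many characteristics in each dimension. The invariant takes values in the same ring as in \cite{Bu}, with no completion or localization. Theorem~\ref{extension} extends it additively to singular varieties, and theorem~\ref{fixed} carries the fixed point theorem of Esnault and Nicaise \cite{EN} over to positive characteristic. We do not reach the case $d\geq4$, $0<\car K\leq(d+2)!$. In particular, in positive characteristic we do not obtain a morphism on the whole Grothendieck ring of $K$-varieties.

Models over $R$ are avoided by a compactness argument on the unramified points of the Berkovich space. The real difficulty is the lack of snc compactifications. A resolution that modifies $U$ in an uncontrolled way does not directly help, because subvarieties of smaller dimension contribute to the Serre invariant. We may, however, remove regular divisors from $U$ one after the other. We show in section~\ref{sec:compact}, in any characteristic, that after such removals $U$ has a compactification whose singularities and boundary have multiplicity at most $(d+2)!$ at all separable closed points. In large characteristic such a compactification is locally a tame cover of affine space, and section~\ref{sec:resolve} concludes by induction on the dimension.

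Several ingredients are classical. Bounding multiplicities by a factorial through projections is due to Albanese \cite{Al}. Abhyankar \cite{Ab} combined it with Jung's method of tame covers to resolve threefolds in characteristic $p>5$. Our induction through $\A^1$-bundles is close to that of Bogomolov and Pantev \cite{BP}, and projections with local degrees less than $p$ also underlie the recent work of Perry and Schreieder \cite{PS} on resolution in large characteristic. Lemma~\ref{estimate} is modelled on Mumford's estimates for Chow weights \cite{Mu} (see also \cite{MS}), and the modification of lattices that follows it on Langton's method \cite{La}. The new point is to run Albanese's method one variable at a time, with a logarithmic sectional genus in place of the degree. This controls the boundary and the discriminant, and it confines the damage done to $U$ to a chain of regular divisors.

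\section{Preliminaries}

\subsection*{Notations and conventions}

\begin{num}
We keep $R$, $K$ and $k$ as above. We fix a uniformizer $\pi$ and write $v$ for the valuation with $v(\pi)=1$. A variety is a separated scheme of finite type over a field, which is $K$ unless stated otherwise. Its smooth locus is $X_\sm$, and $X[1/h]$ is the locus where a function $h$ is invertible. A point is \emph{separable} if its residue field is separable over the base field. A variety that is regular at a separable point is smooth there \cite[17.15.1]{EGA}. A \emph{Nisnevich neighbourhood} of a point $x\in X$ is an \'etale morphism $X'\to X$ with a point above $x$ that has the same residue field.
\end{num}

\begin{num}
As in \cite{Bu}, $K_0^R(\mathrm{Var}_k)$ is the Grothendieck ring of $k$-varieties, taken modulo universal homeomorphisms if $R$ has mixed characteristic. For a smooth separated quasi-compact rigid $K$-variety $\cV$, the class
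\[S(\cV)\in K_0^R(\mathrm{Var}_k)/(\LL-1)\]
of the special fibre of a weak N\'eron model does not depend on the model \cite[4.5.3]{LS}. It is multiplicative and satisfies inclusion--exclusion for finite covers by quasi-compact opens. It does not change if $\cV$ is replaced by a quasi-compact open with the same unramified points. A disc $\{v(z)\geq m\}$ has invariant $1$ and a circle $\{v(z)=m\}$ has invariant $0$, for $m\in\Z$.
\end{num}

\subsection*{The space of unramified points}

\begin{num}
For a variety $X$, let $X^\ur$ be the set of points $\xi$ of the Berkovich space $X^\an$ such that $|\mathcal H(\xi)|=|K|$. It is closed in $X^\an$, hence locally compact. If $K$ has characteristic $p>0$, then $K^{1/p}=K(\pi^{1/p})$ and $\pi$ is not a $p$th power in $\mathcal H(\xi)$. So every point of $X^\ur$ lies above a separable point of $X$. In particular $X^\ur=X_\sm^\ur$ if $X$ is regular.

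The valuation of an invertible function is locally constant on $X^\ur$. Hence a finite union $\cV$ of strictly affinoid domains meets $X^\ur$ in a compact open subset, and these subsets form a basis. Conversely, every compact open $C\subseteq X^\ur$ arises in this way, with $\cV$ inside any given neighbourhood of $C$ in $X^\an$. If $X$ is regular we take $\cV\subseteq X_\sm^\an$ and set $S(C):=S(\cV)$. This does not depend on $\cV$, and it is additive on finite disjoint unions. Every open cover of $C$ is refined by a finite partition into compact opens.
\end{num}

\begin{num}\label{nis}
Let $\xi\in X^\ur$ lie above $x\in X$, and let $X'\to X$ be a Nisnevich neighbourhood of $x$. Then $\xi$ lifts to a point $\xi'$ with $\mathcal H(\xi')=\mathcal H(\xi)$. By \cite[3.4.1]{Be}, some open neighbourhood of $\xi'$ in $X'^\an$ maps isomorphically onto an open neighbourhood of $\xi$.
\end{num}

\begin{lem}\label{tube}
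Let $X$ be a regular variety and let $\xi\in X^\ur$ lie above $x$. Let $h=(h_1,\dots,h_r)$ be part of a regular system of parameters at $x$, with zero scheme $Z$. Then $\xi$ has a neighbourhood $N$ such that, for every compact open $C\subseteq N\cap X^\ur$ and every $M$ that is large enough in terms of $C$,
\begin{enumerate}
\item $S\bigl(C\cap\{v(h_i)\geq M\text{ for all }i\}\bigr)=S(C\cap Z^\ur)$;
\item $S\bigl(C\cap\{v(h)=n\}\bigr)=0$ for every $n\in\Z^r$ with $\max_i n_i\geq M$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $x$ is separable, we may assume that $X$ and $Z$ are smooth and affine, and complete $h$ to an \'etale morphism $X\to\A^r\times\A^s$. The fibre product of $X$ and $\A^r\times Z$ over $\A^r\times\A^s$ contains $Z$ diagonally. So it is a Nisnevich neighbourhood of $x$ in both varieties. By \ref{nis} we may assume that $X=\A^r\times Z$, with coordinates $h$ on $\A^r$.

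Now $C$ is cut out by a finite union $\cV$ of bounded sets, each defined by finitely many inequalities $|g|\leq1$ or $|g|\geq1$ with $g\in\cO(Z)[h]$. For large $M$, the set $\cV$ is invariant under translation by the polydisc $\{v(h_i)\geq M\text{ for all }i\}$. The set in 1.\ then comes from the product of this polydisc with $\cV\cap Z^\an$. The set in 2.\ comes from the product of a circle with a smooth quasi-compact rigid variety.
\end{proof}

\subsection*{Known results on desingularization}

\begin{num}
A \emph{pair} $(X,U)$ consists of a variety $X$ and a smooth open subscheme $U$. Its dimension is that of $U$. A \emph{modification} of $(X,U)$ is a pair $(X',U)$ with a proper morphism $X'\to X$ that is an isomorphism over $U$. The pair is \emph{snc} if $X$ is regular and $X\setminus U$ is a strict normal crossings divisor. It is \emph{toroidal} if $U$ is the trivial locus of a log regular fs log structure on the \'etale site of $X$. This log structure consists of the functions that are invertible on $U$, which we call \emph{monomials}.
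\end{num}

\begin{num}\label{known}
We will use the following results.
\begin{enumerate}
\item[(D1)] A pair has an snc modification if $\car K=0$ \cite{Hi}, or if its dimension is at most three \cite{CP,CJS}.
\item[(D2)] The normalized blow-up of a toroidal pair along an ideal locally generated by monomials is a toroidal modification. Every toroidal pair has an snc modification (\cite{Ka,Nz} and \cite[VIII, \S3]{ILO}).
\item[(D3)] (Abhyankar's lemma, \cite[XIII, \S5]{SGA}.) Let $T$ be a strictly local regular scheme and $T^\circ$ the complement of an snc divisor. Consider a finite \'etale cover of $T^\circ$ whose monodromy group has order invertible on $T$. The normalization of $T$ in this cover is a disjoint union of Kummer covers, hence it is log regular, with trivial locus the given cover.
\item[(D4)] (Gabber's modification theorem, \cite[VIII, 1.1 and 5.6.1; VI, 3.2]{ILO}.) Let a finite group $G$ act on a quasi-projective toroidal pair $(X,U)$, freely on $U$ and with inertia groups of order invertible in $K$. Then $(X/G,U/G)$ has a toroidal modification.
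\end{enumerate}
\end{num}

\section{Construction of the motivic Serre invariant}\label{sec:construction}

In this section we fix an integer $d$ that satisfies $(*_d)$.

\subsection*{Main theorem}

\begin{num}
We recall Bultot's definitions. A \emph{tubular datum} for a smooth variety $U$ consists of a normal compactification $X$, a finite admissible cover of $X^{\mathrm{rig}}$ by quasi-compact opens $W_\alpha$, and analytic functions $f_\alpha$ on $W_\alpha$. The $f_\alpha$ must be local equations of one Cartier divisor on $X$ with support $X\setminus U$. Such data always exist. The associated \emph{approximating sequence} is
\[U_\gamma:=\bigcup_\alpha\bigl\{x\in W_\alpha\bigm| v(f_\alpha(x))\leq\gamma\bigr\},\qquad\gamma\geq0.\]
\end{num}

\begin{thm}\label{main}
Let $U$ be a smooth $K$-variety of dimension at most $d$. Assume that $\car K=0$, or $d\leq3$, or $\car K>(d+2)!$. For every tubular datum, the sequence $S(U_\gamma)$ in $K_0^R(\mathrm{Var}_k)/(\LL-1)$ is eventually constant. Its eventual value $S(U)$ does not depend on the tubular datum.
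\end{thm}

The proof is given in \ref{proofmain}. It rests on the following substitute for embedded resolution.

\subsection*{Resolvable pairs}

\begin{defi}\label{resolvable}
The \emph{resolvable} pairs form the smallest class that contains the snc pairs, and that contains $(X,U)$ in each of the following situations.
\begin{enumerate}
\item[(R1)] Some modification of $(X,U)$ is resolvable.
\item[(R2)] Every separable point of $X$ has a Nisnevich neighbourhood $X'$ such that $(X',U\times_XX')$ is resolvable.
\item[(R3)] There is a non-zero-divisor $h\in\cO(U)$ with regular zero scheme such that $(X,U[1/h])$ is resolvable.
\item[(R4)] There are $h_1,\dots,h_r\in\cO(U)$ without common zero such that $(X,U[1/h_J])$ is resolvable for every nonempty $J\subseteq\{1,\dots,r\}$, where $h_J=\prod_{j\in J}h_j$.
\end{enumerate}
\end{defi}

\begin{thm}\label{allresolvable}
Under $(*_d)$, every pair of dimension at most $d$ is resolvable.
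\end{thm}

This follows from (D1) if $\car K=0$ or $d\leq3$. The remaining case is proved in \ref{proofresolvable}, independently of the rest of this section.

\subsection*{Proof of the theorem}

\begin{prop}\label{finite}
Let $(X,U)$ be a pair of dimension at most $d$, let $Q\subseteq X^\ur$ be compact open, and let $f=(f_1,\dots,f_s)$ be invertible functions on $U$. Assume that the sets
\[C_n:=\{\xi\in Q\cap U^\ur\mid v(f(\xi))=n\},\qquad n\in\Z^s,\]
are compact. Then $S(C_n)=0$ for all but finitely many $n$.
\end{prop}

\begin{proof}
We argue by induction on the dimension. By \ref{allresolvable} it suffices to treat snc pairs, and to check that the statement, for all $Q$ and $f$, is preserved by each rule of \ref{resolvable}. By additivity we may always assume that $Q$ lies in a prescribed neighbourhood of a point $\xi\in X^\ur$.

Suppose that the pair is snc. Let $h=(h_1,\dots,h_r)$ be local equations of the boundary components through the image of $\xi$. Each $f_j$ is a unit times a Laurent monomial in $h$, so $v(f)$ is a function of $v(h)$ near $\xi$. Thus $C_n$ is a union of fibres of $v(h)$ on $Q\cap U^\ur$, and a finite one by compactness. As $v(h)$ is bounded below on $Q$, only finitely many of these fibres have nonzero invariant, by \ref{tube}.

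For (R1), the inverse image of $Q$ is compact open and the sets $C_n$ do not change. For (R2) we use \ref{nis}.

For (R3), let $Z$ be the zero scheme of $h$. Fix $n$ and partition $C_n$ into small compact opens. By \ref{tube} we get, for large $M$,
\[S(C_n)=S(C_n\cap Z^\ur)+\sum_{m<M}S\bigl(C_n\cap\{v(h)=m\}\bigr).\]
The first term vanishes for almost all $n$, by induction applied to $(\overline Z,Z_\sm)$. The other terms vanish for almost all $(n,m)$, by the statement for $(X,U[1/h])$ and $(f,h)$.

For (R4), the compact set $C_n$ is covered by the sets $\{v(h_j)\leq M\}$ when $M$ is large. By inclusion--exclusion, $S(C_n)$ is a finite signed sum of invariants of sets $C_n\cap\{v(h_j)=m_j\text{ for }j\in J\}$ with $J\neq\emptyset$. For each $J$, these vanish for almost all $(n,m)$.
\end{proof}

\begin{num}\label{gauge}
Let $U$ be smooth of dimension at most $d$. A \emph{gauge} on $U$ is a map $\nu\colon\Omega\to\Z^s$ of the following kind. There are a pair $(X,U)$ and a compact open $Q\subseteq X^\ur$ with $\Omega=Q\cap U^\ur$. Moreover, near each point of $Q$ we have $\nu=v(f)$, where $f$ is a tuple of invertible functions on $U\cap X_0$ and $X_0$ is a Zariski neighbourhood of the image of that point. The gauge is \emph{proper} if its fibres are compact.

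Gauges restrict to gauges on smooth subvarieties. If $\nu$ and $\nu'$ are gauges defined on $\Omega$ and $\Omega'$, then $(\nu,\nu')$ is a gauge defined on $\Omega\cap\Omega'$: use the closure of $U$ in $X\times X'$. If $\nu$ is proper, then by \ref{finite} the sum
\[S(\Omega):=\sum_{n\in\Z^s}S\bigl(\nu^{-1}(n)\bigr)\]
has finitely many nonzero terms. It only depends on $\Omega$. Indeed, if $\nu'$ is another proper gauge on $\Omega$, then both sums are obtained by grouping the terms of the sum for $(\nu,\nu')$.
\end{num}

\begin{num}\label{proofmain}
\emph{Proof of theorem~\ref{main}.}
Given a tubular datum, we view the $W_\alpha$ as compact analytic domains and set
\[\nu(\xi):=\min\{v(f_\alpha(\xi))\mid \xi\in W_\alpha\},\qquad \xi\in U^\ur.\]
The $W_\alpha$ cut out open and closed subsets of the compact space $X^\ur$. Each $f_\alpha$ differs from a local algebraic equation $g$ of the divisor by an analytic unit. So, locally on $X^\ur$, we have $\nu=v(\pi^cg)$ for some $c\in\Z$, and $\nu$ is a gauge. The set $\{\nu\leq\gamma\}$ is cut out by $U_\gamma$. Hence $\nu$ is proper and $S(U_\gamma)=\sum_{n\leq\gamma}S(\nu^{-1}(n))$. By \ref{gauge} this equals $S(U^\ur)$ for large $\gamma$.\qed
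\end{num}

\subsection*{Extension to singular varieties}

\begin{thm}\label{extension}
Assume $(*_d)$. The invariant $S$ extends uniquely to all $K$-varieties of dimension at most $d$ in such a way that $S(X)=S(Z)+S(X\setminus Z)$ for every closed subvariety $Z\subseteq X$, and $S(X)=0$ if $X$ has no unramified point. We have $S(X\times X')=S(X)S(X')$ if $\dim X+\dim X'\leq d$.
\end{thm}

\begin{proof}
For regular $X$ we must set $S(X)=S(X_\sm)$, which gives uniqueness. Every reduced variety has a regular stratification, and two of them have a common refinement \cite[\S2.2]{Bu}. So for existence it suffices to prove additivity when $X$ and $Z$ are regular. Since $Z_\sm\subseteq X_\sm$, we may assume that $X=U$ is smooth and connected and that $Z\neq U$.

For a compact open $C\subseteq U^\ur$, the invariant $S(C\setminus Z^\ur)$ is defined by \ref{gauge} applied to $U\setminus Z$. We claim that
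\[S(C\setminus Z^\ur)=S(C)-S(C\cap Z^\ur).\]
Both sides are additive in $C$, and the claim is clear if $C$ misses $Z^\ur$. So we may assume that we are in the situation of \ref{tube}. Blowing up $Z$ shows that $\min_iv(h_i)$ is a proper gauge on $C\setminus Z^\ur$, and the claim follows from the first part of that lemma.

Now take proper gauges $\nu$ on $U^\ur$ and $\nu'$ on $(U\setminus Z)^\ur$. Computing with $(\nu,\nu')$, we find
\[S(U\setminus Z)=\sum_nS\bigl(\nu^{-1}(n)\setminus Z^\ur\bigr)=S(U)-S(Z).\]
Multiplicativity reduces by additivity to smooth varieties. In that case proper gauges on the factors give a proper gauge on the product, whose fibres come from products of rigid varieties.
\end{proof}

If $\car K=0$, this is the ring morphism of \cite[5.4]{Ni}, since both agree on smooth proper varieties. We thus obtain it without weak factorization in mixed characteristic as well.

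\subsection*{Application: Serre's question}

Serre asked whether a finite $\ell$-group acting on affine space over a field of characteristic different from $\ell$ has a rational fixed point. The next theorem is due to Esnault and Nicaise \cite{EN} if $\car K=0$. Bultot showed that their argument works in any characteristic once theorem~\ref{main} is known.

\begin{thm}\label{fixed}
Assume $(*_d)$. Let $\ell$ be a prime invertible in $k$, and let a finite $\ell$-group $G$ act on $\A^d_K$. Then $G$ fixes an unramified point. It fixes a $K$-rational point if $k$ is algebraically closed, or if $k$ is finite and $\ell$ divides $|k|-1$.
\end{thm}

\begin{proof}
Let $\mathcal G$ be a finite $G$-stable set of generators of $\cO(\A^d_K)$, and let $\mathcal W$ be the smooth locus of the canonical N\'eron smoothening of $\Spec R[\pi^\gamma\mathcal G]$. The action extends to $\mathcal W$, and $\mathcal W^G$ is smooth over $R$; see the proofs of \cite[4.5, 4.6]{EN}. The function $\max\{0,-v(u)\mid u\in\mathcal G\}$ is a proper gauge, so $[\mathcal W_k]=S(\A^d_K)=1$ for large $\gamma$. The Euler characteristics of $\mathcal W_k$ and $\mathcal W_k^G$ are congruent modulo $\ell$ \cite[\S5]{EN}, hence $\mathcal W_k^G\neq\emptyset$. If $k$ is finite and $\ell$ divides $|k|-1$, then $|\mathcal W^G(k)|\equiv|\mathcal W(k)|\equiv1$ modulo $\ell$. We conclude by Hensel's lemma.
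\end{proof}

\section{Compactifications with small multiplicities}\label{sec:compact}

In this section $\kappa$ is an infinite field and $U$ is a smooth integral affine $\kappa$-variety of dimension $e$, with function field $F$. Dimensions of vector spaces and intersection numbers are taken over the base field.

\subsection*{Linear systems}

\begin{num}\label{systems}
A \emph{model} is a normal projective $\kappa$-variety $Y$ with function field $F$. We write $K_Y$ for the Weil divisor class of its dualizing sheaf, and $D_Y$ for the sum of the prime divisors along which some element of $\cO(U)$ has a pole.

A \emph{system} is a finite-dimensional subspace $V\subseteq F$. If $V\neq0$, it generates an invertible subsheaf $\cO(L_V)$ of $F$ on a suitable model. The divisor $L_V$ is nef, and $V'\subseteq V$ implies $L_{V'}\leq L_V$. We call $V$ \emph{big} if $V\neq0$ and $L_V^e>0$. For $e\geq1$ and a Cartier divisor $L$ on $Y$, we set
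\[I_a(L):=(K_Y+D_Y+aL)\cdot L^{e-1},\qquad I_a(V):=I_a(L_V).\]
By the projection formula, this does not change when $L$ is pulled back to another model.

The \emph{generic member} $H$ of $V$ is a divisor on $Y$ defined over a purely transcendental extension of $\kappa$. It is a localization of a vector bundle over $Y$. So it is empty or normal and integral, reduced divisors on $Y$ restrict to reduced divisors on $H$, and $K_H=(K_Y+L_V)|_H$.
\end{num}

\begin{lem}\label{monotone}
Let $e\geq1$ and let $V'\subseteq V$ be big systems. Then $I_a(V')\leq I_a(V)$ for $a\geq e$, and $I_a(V)\geq0$ for $a\geq e+1$.
\end{lem}

\begin{proof}
Write $L=L_V$, $L'=L_{V'}$ and $A=L-L'\geq0$. Cutting by $e-1$ generic members of $V$ gives a regular integral curve $C$, and $I_{e+1}(V)\geq\deg K_C+2L\cdot C$. This is nonnegative because $\deg K_C\geq-2h^0(\cO_C)$ and $L\cdot C\geq h^0(\cO_C)$.

We have $L^e-L'^e\geq A\cdot L'^{e-1}\geq0$. A prime divisor $P$ not contained in $A$ satisfies $P\cdot L'^{e-1}\leq P\cdot L^{e-1}$. The sum of the components of $D_Y$ that are contained in $A$ is at most $A$. Hence
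\[(D_Y+L')\cdot L'^{e-1}\leq(D_Y+L)\cdot L^{e-1}.\]
It remains to compare $(K_Y+(e-1)L)\cdot L^{e-1}$ with the same expression for $L'$, for $e\geq2$. In the expression $(K_Y+L_1+\dots+L_{e-1})\cdot L_1\cdots L_{e-1}$ we replace one $L_i=L$ by $L'$ at a time. Cutting by generic members for the other indices, we are reduced to proving
\[(K_\Sigma+L+L')\cdot A\geq0\]
on a normal projective surface $\Sigma$ on which $L'^2>0$.

We may assume that $\Sigma$ is regular \cite{Li}. After contractions we may assume that $L+L'$ is positive on every exceptional curve of the first kind. Let $P$ be a component of $A$ and $q=h^0(\cO_P)$. All intersection numbers with $P$ are multiples of $q$, and $(K_\Sigma+P)\cdot P\geq-2q$. If $P^2<0$, then either $K_\Sigma\cdot P\geq0$, or $P$ is exceptional of the first kind, in which case $K_\Sigma\cdot P=-q$ and $(L+L')\cdot P\geq q$. If $P^2\geq0$, then $P$ is nef, so $L\cdot P\geq L'\cdot P+P^2$, and $L'\cdot P\geq q$ by the Hodge index theorem. In all cases $(K_\Sigma+L+L')\cdot P\geq0$.
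\end{proof}

\subsection*{Stable systems}

\begin{num}
We fix an integer $n\geq\max(e,1)$, which stays the same when we pass to generic fibres. For $e\geq1$ we set
\[\Theta(L):=\frac{(n-1)!}{(e-1)!}\,(K_Y+D_Y)\cdot L^{e-1}+\frac{(n+1)!}{e!}\,L^e\in\Z,\]
and for $e=0$ we set $\Theta(L):=(n+1)!\,[F:\kappa]$. For a system we put $\Theta(V):=\Theta(L_V)$ if $V$ is big, and $\Theta(V):=0$ otherwise. If $e\geq1$, then $\Theta(L)$ is a positive multiple of $I_a(L)$ with $a=n(n+1)/e\geq e+1$. By \ref{monotone}, $\Theta$ is therefore nonnegative and increasing on systems. If $e=n$, then $\Theta(L)=I_{e+1}(L)$.
\end{num}

\begin{defi}
Let $\lambda>0$. A big system $V$ is \emph{$\lambda$-stable} if $\Theta(V)-\Theta(V')\leq\lambda\dim V/V'$ for every subspace $V'\subseteq V$.
\end{defi}

\begin{num}\label{lattices}
Let $w\colon U\to\A^1_\kappa$ be a smooth morphism. Its generic fibre $U_\eta$ is a variety over $\kappa(w)$. We use models on which $w$ is a morphism to $\PP^1$. The coefficients of $\Theta$ are chosen so that
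\begin{equation}\label{recursion}
\Theta(L+w^*\infty)=\Theta(L)+\Theta(L_\eta).
\end{equation}

Let $W$ be a $\lambda$-stable system on $U_\eta$, of dimension $r$ over $\kappa(w)$. A \emph{lattice} is a coherent $\cO_{\PP^1}$-submodule $\cE\subseteq W$ of rank $r$. It generates an invertible sheaf $\cO(L_\cE)$ on a suitable model, and we write $\Theta(\cE):=\Theta(L_\cE)$. We set $\cE(m):=\cE(m\cdot\infty)\subseteq W$.
\end{num}

\begin{lem}\label{estimate}
For every lattice $\cE$ there is a constant $c_0$ such that, for all large $m$ and every subspace $V'$ of $V=H^0(\cE(m))$,
\[\Theta(V)-\Theta(V')\leq\lambda\dim V/V'+c_0.\]
Moreover, if $\dim V/V'<m-c_0$, then $V'$ is big and spans $W$.
\end{lem}

\begin{proof}
Let $\cE'\subseteq\cE(m)$ be the sheaf generated by $V'$. Replacing $V'$ by $H^0(\cE')$ changes neither $L_{V'}$ nor the span of $V'$, so we assume that they are equal. For $i\geq0$ put $V_i=H^0(\cE'(-i))$, and let $W_i\subseteq W$ be its span over $\kappa(w)$. Splitting $\cE'$ into line bundles shows that
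\[\dim V'=\sum_{i\geq0}\dim W_i.\]
The sequence $W_i$ decreases, and $W_i=0$ for $i\geq m+c$, where $c$ only depends on $\cE$.

We have $V_i\supseteq V_{i+1}+wV_{i+1}$. So $V_i$ is big if $W_{i+1}$ is big. If $W_{i+2}$ is big too, then \ref{monotone} and \eqref{recursion} give $\Theta(V_i)\geq\Theta(V_{i+1})+\Theta(W_{i+1})$. Adding these inequalities accounts for all the big $W_i$ except the first and the last. By stability of $W$ we obtain
\begin{align*}
\Theta(V')&\geq\sum_{0\leq i<m+c}\Theta(W_i)-2\Theta(W)\\
&\geq(m+c-2)\,\Theta(W)-\lambda\bigl((m+c)r-\dim V'\bigr).
\end{align*}
For large $m$ we have $\Theta(V)=\Theta(\cE)+m\Theta(W)$ and $\dim V=\chi(\cE)+mr$, whence the inequality. Finally, if $W_1\neq W$ then $\dim V'\leq r+(r-1)(m+c)$. This gives the last assertion, after increasing $c_0$.
\end{proof}

\begin{num}\label{gain}
Fix $\lambda'>\lambda$ and a lattice $\cE$. The \emph{gain} of a sublattice $\cE'\subseteq\cE$ is
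\[\Theta(\cE)-\Theta(\cE')-\lambda'\dim\cE/\cE'.\]
We can write $L_{\cE'}=L_\cE-\sum_bA_b$, where $b$ runs over the support of $\cE/\cE'$ and $A_b$ lies in the fibre above $b$. The $A_b$ are disjoint. So the gain is a sum of local terms: the term at $b$ is the gain of the sublattice that agrees with $\cE'$ at $b$ and with $\cE$ elsewhere. It depends on $D_Y$ only near the fibre above $b$. In particular it does not change when other fibres are removed from $U$.
\end{num}

\begin{cor}\label{finitegain}
Only finitely many closed points $b\in\PP^1$ admit a sublattice of positive gain with $\cE/\cE'$ supported at $b$. The gain attains a maximum on the set of all sublattices.
\end{cor}

\begin{proof}
Applying \ref{estimate} to $H^0(\cE'(m))$ for large $m$, we see that the gain of $\cE'$ is at most $c_0-(\lambda'-\lambda)\dim\cE/\cE'$. The first assertion follows because gains at distinct points add up. The second follows because $\Theta$ takes integer values.
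\end{proof}

\begin{defi}
An open subscheme of $U$ is \emph{accessible} if it is of the form $U[1/h_1\cdots h_s]$, with nonzero $h_i\in\cO(U)$ such that the zero scheme of $h_i$ in $U[1/h_1\cdots h_{i-1}]$ is regular for every $i$.
\end{defi}

\begin{prop}\label{stable}
Assume that $U$ is \'etale over $\A^e_\kappa$. Let $\lambda'>(n+1)!$, let $\mathcal G\subseteq\cO(U)$ be finite and let $0\neq g\in\cO(U)$. There are an accessible open $U'\subseteq U[1/g]$ of $U$ and a $\lambda'$-stable system $V$ on $U'$ with $\mathcal G\subseteq V\subseteq\cO(U')$.
\end{prop}

\begin{proof}
If $e=0$ we take $V=F$. Otherwise let $w$ be the last coordinate, and choose $\lambda$ with $(n+1)!<\lambda<\lambda'$. Induction, applied to $U_\eta$, gives an accessible open $U_\eta[1/h_1\cdots h_s]$ and a $\lambda$-stable system $W$ on it that contains $\mathcal G$. We may assume that $h_i\in\cO(U)$, and we put $U_1=U[1/h_1\cdots h_s]$. Let $\cE$ be the lattice generated by $\mathcal G$ and a basis of $W$.

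We choose a nonzero squarefree $h_0\in\kappa[w]$ such that the following holds above $B=\A^1[1/h_0]$:
\begin{itemize}
\item the zero scheme of each $h_i$ in $U[1/h_1\cdots h_{i-1}]$ is regular;
\item $g$ is invertible on $U_1$, and the sections of $\cE$ are regular on $U_1$;
\item no point of $B$ supports a sublattice of positive gain, computed for $U_1$.
\end{itemize}
The first two conditions hold on the generic fibre and spread out. The third can be achieved by \ref{finitegain}. Since $w$ is smooth, the sequence $h_0,h_1,\dots,h_s$ shows that $U':=U_1[1/h_0]$ is accessible in $U$.

From now on $\Theta$ is computed for $U'$. By \ref{gain} the third condition still holds. By \ref{finitegain}, applied to $U'$, there is a sublattice $\cE^*$ of maximal gain, and we can take it equal to $\cE$ above $B$. We claim that $V=H^0(\cE^*(m))$ is $\lambda'$-stable for large $m$.

Let $V'\subseteq V$, and let $c_0$ be the constant of \ref{estimate} for $\cE^*$. If $\dim V/V'\geq c_0/(\lambda'-\lambda)$, that lemma gives the required inequality. Otherwise, as $m$ is large, $V'$ is big and generates a lattice $\cE'(m)\subseteq\cE^*(m)$. Since $H^1(\cE'(m))=0$, we have $\dim\cE^*/\cE'\leq\dim V/V'$. Maximality of the gain yields
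\[\Theta(V)-\Theta(V')=\Theta(\cE^*)-\Theta(\cE')\leq\lambda'\dim\cE^*/\cE'\leq\lambda'\dim V/V'.\]

Finally $V\subseteq\cO(U')$, and $V$ contains $h_0^N\mathcal G$ for a suitable $N$ and all large $m$. Dividing $V$ by $h_0^N$ does not affect stability.
\end{proof}

\subsection*{The local invariant}

\begin{num}\label{epsilon}
Assume that $e\geq2$ and that $U$ is geometrically integral. Let $X$ be an integral projective compactification of $U$, and $x\in X$ a separable closed point. Choose a model $Y\to X$ on which $\fm_x$ becomes invertible, say $\fm_x\cO_Y=\cO(-A)$. We define $\varepsilon(x)$ by
\[[\kappa(x):\kappa]\,\varepsilon(x)=-(K_Y+D_Y)\cdot(-A)^{e-1}-(e+1)(-A)^e.\]
The right-hand side equals $I_{e+1}(L)-I_{e+1}(L-A)$ for every Cartier divisor $L$ pulled back from $X$. The number $\varepsilon(x)$ only depends on the germ of $(X,U)$ at $x$. It is invariant under finite separable extensions of $\kappa$, so it is an integer.
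\end{num}

\begin{prop}\label{compactification}
Assume moreover that $U$ is \'etale over $\A^e_\kappa$, and let $0\neq g\in\cO(U)$. There are an accessible open $U'\subseteq U[1/g]$ of $U$ and an integral projective compactification $X$ of $U'$ such that $\varepsilon(x)\leq(e+2)!$ for every separable closed point $x\in X$.
\end{prop}

\begin{proof}
Take $n=e+1$ and $(e+2)!<\lambda<\lambda'<(e+2)!+1$. By \ref{stable} we find $U'$ and a $\lambda$-stable system $V\subseteq\cO(U')$ that contains $1$ and generators of $\cO(U)$. Then $\cO(U)\subseteq\kappa[V]\subseteq\cO(U')$. So $U'$ is an open subscheme of the closure $X$ of its image in $\PP(V)$. To deal with points that are not rational we pass to $X\times\PP^1$, with coordinate $w$ on $\PP^1$.

\smallskip
\emph{Step 1: $W=V\otimes\kappa(w)$ is $\lambda$-stable on $U'\otimes\kappa(w)$.}
Clearly $\Theta(W)=\Theta(V)$. Let $W'\subseteq W$ be a nonzero subspace, with basis $t_i\in V[w]$. Let $Y\to X\times\PP^1$ be a model of $U'\times\A^1$ on which the $t_i$ generate an invertible sheaf. For almost all $b\in\kappa$, the $t_i(b)$ form a basis of a subspace $V'\subseteq V$, the fibre $Y_b$ is integral and birational to $X$, and $Y$ is regular at the points of codimension one of $Y_b$. On the normalization of $Y_b$, the canonical divisor is the pullback of $K_Y$ minus the conductor, and the boundary is at most the pullback of $D_Y$. Intersection numbers on $Y_b$ agree with those on the generic fibre. Hence $V'$ is big if and only if $W'$ is, and $\Theta(V')\leq\Theta(W')$. Stability of $W$ follows.

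\smallskip
\emph{Step 2: a bound on $X\times\PP^1$.}
There are infinitely many closed points $b\in\A^1$ with $\kappa(b)\cong\kappa(x)$. Each gives a closed point $\hat x=(x,b)$ of $X\times\PP^1$ with the same residue field. Let $\cE=V\otimes\cO_{\PP^1}$, and let $\cE'$ be the sublattice of sections that vanish at $\hat x$ as sections of $\cO_X(1)$. Then $\dim\cE/\cE'=[\kappa(x):\kappa]$, and $\cE'$ generates $\fm_{\hat x}\cO_X(1)$. In dimension $n$ we have $\Theta=I_{n+1}$, so the gain of $\cE'$ is $[\kappa(x):\kappa](\varepsilon(\hat x)-\lambda')$. By \ref{finitegain} we can choose $b$ such that $\varepsilon(\hat x)\leq\lambda'$, and hence $\varepsilon(\hat x)\leq(e+2)!$.

\smallskip
\emph{Step 3: $\varepsilon(\hat x)=\varepsilon(x)$.}
After a separable extension we may assume that $x$ is rational and $b=0$. Let $V_x\subseteq V$ be the hyperplane of sections that vanish at $x$. The system $V\oplus\kappa w$ compactifies $U'\times\A^1$ to the projective cone over $X$. Away from its vertex this cone is a line bundle over $X$, so we may compute $\varepsilon(\hat x)$ on it. Thus
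\[\varepsilon(\hat x)=I_{e+2}(V\oplus\kappa w)-I_{e+2}(V_x\oplus\kappa w),\qquad\varepsilon(x)=I_{e+1}(V)-I_{e+1}(V_x).\]
For $V'=V$ or $V_x$, the generic member of $V'\oplus\kappa w$ is a model of $U'$ over a purely transcendental extension, on which $w$ is a linear combination of elements of $V'$. By \ref{systems} we get $I_{e+2}(V'\oplus\kappa w)=I_{e+1}(V')$.
\end{proof}

\subsection*{Tame projections}

We now assume that $\kappa$ has characteristic $p>0$.

\begin{num}
Let $\phi\colon Z\to B$ be a dominant quasi-finite morphism from an integral variety to a smooth one. Its \emph{local degree} at $z$ is the rank of the finite $\cO^\sh_{B,\phi(z)}$-module $\cO^\sh_{Z,z}$. It is upper semicontinuous in $z$, because $\phi$ is finite of this degree on a suitable \'etale neighbourhood of $z$. At a separable closed point, made rational by a separable extension, it is the multiplicity of the ideal $\fm_{\phi(z)}\cO_{Z,z}$.
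\end{num}

\begin{defi}
Let $(X,U)$ be a pair with $X$ integral of dimension $e$. A \emph{tame projection} is a quasi-finite morphism $\phi=(\psi,z)\colon X\to\A^{e-1}\times\A^1$ such that
\begin{enumerate}
\item $\phi$ is \'etale on $U$, and all its local degrees are less than $p$;
\item on each reduced irreducible component of $X\setminus U$, the morphism $\psi$ is dominant and quasi-finite, with all local degrees less than $p$.
\end{enumerate}
\end{defi}

\begin{prop}\label{projection}
In the setting of \ref{epsilon}, assume that $U$ is \'etale over $\A^e_\kappa$, that $x\notin U$ and that $\varepsilon(x)<p$. There are an open neighbourhood $X_0$ of $x$ and functions $h_1,\dots,h_r$ without common zero on $U_0=U\cap X_0$ such that $(X_0,U_0[1/h_J])$ has a tame projection for every nonempty $J$.
\end{prop}

\begin{proof}
Embed an affine neighbourhood $X_0$ of $x$ in an affine space. We use general linear projections defined over $\kappa$, but we compute multiplicities after a separable extension that makes $x$ rational. Let $\phi\colon X_0\to\A^e$ be a general linear projection. It is \'etale at any prescribed point of $U_0$, and the components of $\phi-\phi(x)$ generate a reduction of $\fm_x$. Let $h\in\cO(U_0)$ be its Jacobian with respect to \'etale coordinates on $U$.

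Let $Y$ be the normalized blow-up of $\fm_x$, write $A=\sum a_PP$, and put $\mu=\mult_xX=-(-A)^e$. Apply \ref{monotone} to the system of a very ample divisor $2L$ on $X$, with $L$ very ample, and to its subsystem of sections vanishing at $x$. Both are big, so
\[\varepsilon(x)-\mu=I_e(2L)-I_e(2L-A)\geq0.\]
Thus the local degree $\mu$ of $\phi$ at $x$ is less than $p$.

Near $A$, the map $\phi$ lifts to a quasi-finite morphism from $Y$ to the blow-up of $\A^e$ at $\phi(x)$, and the exceptional divisor pulls back to $A$. At $P$ this morphism has ramification index $a_P$ and residue degree $d_P=P\cdot(-A)^{e-1}$. Since $\sum a_Pd_P=\mu<p$, it is tamely ramified at $P$, with different exponent $a_P-1$. So near $A$ we have
\[K_Y=E+eA-A_\red,\qquad D_Y=D'+A_\red.\]
Here $E$ and $D'$ are effective divisors without exceptional components, and $E$ contains the zero locus of $h$. Substituting in \ref{epsilon} gives
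\[\varepsilon(x)=\mu-(E+D')\cdot(-A)^{e-1}.\]
If a prime divisor $P'$ of $Y$ maps onto a prime divisor $Z$ of $X$, then $-P'\cdot(-A)^{e-1}$ is a positive integer multiple of $\mult_xZ$. The complement of the affine open $U_0[1/h]$ in $X_0$ has pure codimension one. It follows that each of its components has multiplicity less than $p$ at $x$.

Choose such projections $\phi_1,\dots,\phi_r$ whose Jacobians $h_j$ have no common zero on $U_0$. Given $J$, pick $j\in J$. Every component $Z$ of $X_0\setminus U_0[1/h_J]$ through $x$ has $\mult_xZ<p$. After a general linear change of coordinates on $\A^e$, the first $e-1$ components of $\phi_j-\phi_j(x)$ generate a reduction of $\fm_x\cO_Z$ for all these $Z$. So they define a morphism that is quasi-finite on $Z$ at $x$, of local degree $\mult_xZ$. By semicontinuity, $\phi_j$ becomes a tame projection after shrinking $X_0$.
\end{proof}

\section{Resolvability in large characteristic}\label{sec:resolve}

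In this section $K$ has characteristic $p>0$. Toroidal pairs are resolvable, by (D2) and (R1).

\subsection*{Base change}

\begin{num}
A morphism of pairs $(X_1,U_1)\to(X,U)$ is a morphism $X_1\to X$ that maps $U_1$ to $U$. If $U_1\to U$ is smooth, the \emph{pullback} of $(X_1,U_1)$ along $(X',U')\to(X,U)$ is the pair $(X_1\times_XX',U_1\times_UU')$.
\end{num}

\begin{lem}\label{basechange}
Let $(X_1,U_1)\to(X,U)$ be a morphism of pairs such that $U_1\to U$ is smooth and $(X,U)$ is resolvable. Assume that the pullback along $(T,T^\circ)\to(X,U)$ is resolvable whenever $(T,T^\circ)$ is snc, $T$ is affine and $T^\circ\to U$ is \'etale. Then $(X_1,U_1)$ is resolvable.
\end{lem}

\begin{proof}
Consider the class of pairs $(X',U')$ such that the pullback along every morphism $(X',U')\to(X,U)$ that is \'etale on $U'$ is resolvable. It contains the snc pairs, by assumption and (R2). It is closed under each rule of \ref{resolvable}, because each rule pulls back to an instance of the same rule. For (R2) this holds because the image of a separable point is separable. For (R3) it holds because a regular divisor stays regular under smooth base change. So the class contains $(X,U)$.
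\end{proof}

\subsection*{Tame covers}

\begin{lem}\label{polynomial}
Let $(T,T^\circ)$ be an snc pair with $T$ affine. Let $\delta\in\cO(T)[z]$ be a monic polynomial whose discriminant is invertible on $T^\circ$. Assume that, over each strict henselization of $T$, it is a product of monic polynomials of degree less than $p$. Then $(\A^1_T,\A^1_{T^\circ}[1/\delta])$ is resolvable.
\end{lem}

\begin{proof}
We may assume that $\delta\neq1$. The orderings of the roots of $\delta$ form a torsor $T'^\circ\to T^\circ$ under a symmetric group $G$. Let $T'$ be the normalization of $T$ in $T'^\circ$. Its inertia groups act faithfully on the roots, with orbits of size less than $p$. So their orders are prime to $p$, and $(T',T'^\circ)$ is toroidal by (D3). The roots $\alpha_i$ lie in $\cO(T')$ and their differences are monomials. Put $t_i=z-\alpha_i$.

Let $P$ be the normalized blow-up of $\A^1_{T'}$ along the product of the ideals $(t_j,t_l)$. Locally on $P$ the $t_j$ are totally ordered by divisibility. So $P$ is covered by the opens $P_i$ on which every $t_j$ divides $t_i$. Under this divisibility condition we have
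\[(t_j,t_l)=(t_i,t_j,t_l)=(t_i,\alpha_i-\alpha_j,\alpha_i-\alpha_l).\]
The ideals on the right are generated by monomials of the toroidal pair $(\A^1_{T'},\A^1_{T'^\circ}[1/t_i])$. By the universal property of blow-ups, $P_i$ is the open part of the normalized blow-up of these ideals on which every $t_j$ divides $t_i$. It meets the trivial locus exactly where all $t_j$ are invertible. By (D2), the pair $(P,\A^1_{T'^\circ}[1/\delta])$ is toroidal.

The group $G$ acts on this pair, freely on the open part and with inertia groups of order prime to $p$. The quotient is a modification of $(\A^1_T,\A^1_{T^\circ}[1/\delta])$, and it has a toroidal modification by (D4).
\end{proof}

\begin{prop}\label{jung}
Assume that all pairs of dimension $e-1$ are resolvable. Then every pair $(X,U)$ of dimension $e$ with a tame projection $\phi=(\psi,z)$ is resolvable.
\end{prop}

\begin{proof}
Let $x\in X$ and $Z=(X\setminus U)_\red$. By \cite[18.12.3]{EGA} there is a connected affine Nisnevich neighbourhood $B$ of $\psi(x)$ such that $Z_B=Z'\sqcup Z''$, where $Z'$ is finite over $B$ and $Z''$ has empty fibre above the marked point. Then $X_B\setminus Z''$ is a Nisnevich neighbourhood of $x$. By (R2) we may replace $X$ by it. We now have $\phi\colon X\to\A^1_B$, and $Z$ is finite over $B$, with every component dominating $B$.

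Let $\delta\in\cO(B)[z]$ be the product of the distinct minimal polynomials of $z$ on the components of $Z$. Over a strict henselization of $B$, the degrees of its irreducible factors are bounded by the local degrees of $\psi$ on the original boundary components. So they are less than $p$. In particular $\delta$ is separable. By \ref{stable} there is an accessible open $B^\circ\subseteq B$ on which its discriminant is invertible. Then $N:=\A^1_{B^\circ}[1/\delta]$ is accessible in $\A^1_B$.

The pair $(B,B^\circ)$ is resolvable by assumption. By \ref{basechange} and \ref{polynomial}, so is $(\A^1_B,N)$. The open $U':=\phi^{-1}(N)$ is contained in $U$, so it is \'etale over $N$. We apply \ref{basechange} to $(X,U')\to(\A^1_B,N)$. Its pullback $X_T$ to an snc pair $(T,T^\circ)$ is quasi-finite over $T$. On strict henselizations it induces finite \'etale covers of degree less than $p$ above $T^\circ$. By (D3), the normalization of the closure of $X_T\times_TT^\circ$ in $X_T$ is a toroidal modification. Hence $(X,U')$ is resolvable.

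Since $U\to\A^1_B$ is \'etale and $N$ is accessible, repeated use of (R3) shows that $(X,U)$ is resolvable.
\end{proof}

\subsection*{Proof of theorem~\ref{allresolvable}}

\begin{num}\label{proofresolvable}
We argue by induction on the dimension $e$ of the pair $(X,U)$. By (D1) we may assume that $e\geq4$ and $p>(e+2)!$. By (R1) we may replace $X$ by the disjoint union of the reduced closures of the connected components of $U$. By (R2) and (R4) we may then assume that $X$ is integral and affine, and that $U$ is affine and \'etale over $\A^e$. The algebraic closure $\kappa$ of $K$ in $\cO(U)$ is a finite separable extension, over which $U$ is geometrically integral.

Let $u_1,\dots,u_m$ be nonzero generators of $\cO(X)$. By \ref{compactification} there are an accessible open $U'\subseteq U$ on which all $u_j$ are invertible, and a projective compactification $X^*$ of $U'$ with $\varepsilon<p$ at all separable closed points.

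We first show that $(X^*,U')$ is resolvable. The closure of a separable point of $X^*\setminus U'$ is generically smooth, so it contains a separable closed point $x$. By \ref{projection}, \ref{jung} and (R4), the pair is resolvable on an open neighbourhood of $x$, and this neighbourhood contains the given point. The pair $(U',U')$ is snc. So (R2) applies.

Let $X_1$ be the closure of $U'$ in $X\times X^*$. We apply \ref{basechange} to $(X_1,U')\to(X^*,U')$. On an snc pair $(T,T^\circ)$ over $(X^*,U')$, each $u_j$ is locally a quotient of two monomials. By (D2) there is a toroidal modification of $(T,T^\circ)$ on which $(u_1,\dots,u_m)$ is a morphism to $(\PP^1)^m$. The inverse image of $\A^m$ is proper over $\A^m\times T$, and it maps into $X_1\times_{X^*}T$. It is therefore a toroidal modification of the pullback. Hence $(X_1,U')$ is resolvable.

Finally $(X_1,U')$ is a modification of $(X,U')$, and $U'$ is accessible in $U$. So $(X,U)$ is resolvable by (R1) and (R3).\qed
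\end{num}

\begin{thebibliography}{ILO}

\bibitem[Ab]{Ab} S.~S. Abhyankar, \emph{Resolution of singularities of embedded algebraic surfaces}, Academic Press, 1966.

\bibitem[Al]{Al} G.~Albanese, Trasformazione birazionale di una superficie algebrica in un'altra priva di punti multipli, \emph{Rend. Circ. Mat. Palermo} 48 (1924).

\bibitem[Be]{Be} V.~G. Berkovich, \'Etale cohomology for non-Archimedean analytic spaces, \emph{Publ. Math. IH\'ES} 78 (1993).

\bibitem[BP]{BP} F.~Bogomolov and T.~Pantev, Weak Hironaka theorem, \emph{Math. Res. Lett.} 3 (1996).

\bibitem[Bu]{Bu} E.~Bultot, \emph{Motivic integration and logarithmic geometry}, PhD thesis, KU Leuven, 2015, arXiv:1505.05688.

\bibitem[CJS]{CJS} V.~Cossart, U.~Jannsen and S.~Saito, \emph{Desingularization: invariants and strategy}, Lecture Notes in Math. 2270, Springer, 2020.

\bibitem[CP]{CP} V.~Cossart and O.~Piltant, Resolution of singularities of arithmetical threefolds, \emph{J. Algebra} 529 (2019).

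\bibitem[EGA]{EGA} A.~Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie, \emph{Publ. Math. IH\'ES} 32 (1967).

\bibitem[EN]{EN} H.~Esnault and J.~Nicaise, Finite group actions, rational fixed points and weak N\'eron models, \emph{Pure Appl. Math. Q.} 7 (2011), arXiv:1009.1281.

\bibitem[Hi]{Hi} H.~Hironaka, Resolution of singularities of an algebraic variety over a field of characteristic zero I, II, \emph{Ann. of Math.} 79 (1964).

\bibitem[HL]{HL} E.~Hrushovski and F.~Loeser, Monodromy and the Lefschetz fixed point formula, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 48 (2015), arXiv:1111.1954.

\bibitem[ILO]{ILO} L.~Illusie, Y.~Laszlo and F.~Orgogozo (eds.), \emph{Travaux de Gabber sur l'uniformisation locale et la cohomologie \'etale des sch\'emas quasi-excellents}, Ast\'erisque 363--364, 2014. Expos\'e~VIII is by L.~Illusie and M.~Temkin.

\bibitem[Ka]{Ka} K.~Kato, Toric singularities, \emph{Amer. J. Math.} 116 (1994).

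\bibitem[La]{La} S.~G. Langton, Valuative criteria for families of vector bundles on algebraic varieties, \emph{Ann. of Math.} 101 (1975).

\bibitem[Li]{Li} J.~Lipman, Desingularization of two-dimensional schemes, \emph{Ann. of Math.} 107 (1978).

\bibitem[LS]{LS} F.~Loeser and J.~Sebag, Motivic integration on smooth rigid varieties and invariants of degenerations, \emph{Duke Math. J.} 119 (2003).

\bibitem[MS]{MS} L.~Ma and I.~Smirnov, Lech--Mumford constant and stability of local rings, arXiv:2508.19893.

\bibitem[Mu]{Mu} D.~Mumford, Stability of projective varieties, \emph{Enseign. Math.} 23 (1977).

\bibitem[Ni]{Ni} J.~Nicaise, A trace formula for varieties over a discretely valued field, \emph{J. reine angew. Math.} 650 (2011), arXiv:0805.1323.

\bibitem[Nz]{Nz} W.~Nizio{\l}, Toric singularities: log-blow-ups and global resolutions, \emph{J. Algebraic Geom.} 15 (2006).

\bibitem[PS]{PS} A.~Perry and S.~Schreieder, Resolution of singularities in large characteristic, in \emph{Report on the first Jane Street Math+AI Workshop}, arXiv:2612.50916.

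\bibitem[SGA]{SGA} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA~1)}, Lecture Notes in Math. 224, Springer, 1971.

\end{thebibliography}

\end{document}
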